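\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thmint}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\e{\epsilon}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Or{O}

\begin{document}

\title[Thin hypergeometric groups and a parity argument]{Thin hyperbolic hypergeometric groups and a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Fuchs, Meiri and Sarnak that two families of hypergeometric monodromy groups of signature $(n-1,1)$ are thin for every odd $n\geq 5$. A congruence keeps the orbit of one integral vector in a half-space, while an explicit unipotent automorph moves that vector out of it. Neither the theory of hyperbolic reflection groups nor a computer is needed.
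\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha,\beta\in\Q^n$, and suppose that
\[
P(z)=\prod_{j=1}^n(z-e^{2\pi i\alpha_j})\quad\text{and}\quad Q(z)=\prod_{j=1}^n(z-e^{2\pi i\beta_j})
\]
are coprime and have integer coefficients. By a theorem of Levelt (\cite{Le}, \cite[Theorem 3.5]{BH}), the monodromy group $H=H(\alpha,\beta)$ of the ${}_nF_{n-1}$ equation with these parameters is, in a suitable basis, the subgroup of $\GL_n(\Z)$ generated by the companion matrices of $P$ and $Q$. Its Zariski closure was found by Beukers and Heckman \cite{BH}. For the groups considered here it is the orthogonal group $\Or_f$ of an invariant rational quadratic form $f$, which is unique up to scaling. One calls $H$ \emph{hyperbolic} if $f$ has signature $(n-1,1)$, and \emph{thin} if $H$ has infinite index in $\Or_f(\Z)$.

Brav and Thomas \cite{BT} proved by ping-pong that seven symplectic hypergeometric groups of degree four are thin. Their method has since been taken further, for instance in \cite{FF} and \cite{BN}, where the degree is again fixed. The first examples of unbounded degree are due to Fuchs, Meiri and Sarnak, whose main theorem is the following.

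\begin{thmint}[{\cite[Theorem 1]{FMS}}]\label{main}
Let $n\geq5$ be odd. Then $H(\alpha,\beta)$ is hyperbolic and thin in each of the cases
\begin{itemize}
\item[(i)] $\alpha=\left(0,\frac1{n+1},\dots,\frac{n-1}{2(n+1)},\frac{n+3}{2(n+1)},\dots,\frac n{n+1}\right)$, $\beta=\left(\frac12,\frac1n,\dots,\frac{n-1}n\right)$;
\item[(ii)] $\alpha=\left(\frac12,\frac1{2n-2},\frac3{2n-2},\dots,\frac{2n-3}{2n-2}\right)$, $\beta=\left(0,0,0,\frac1{n-2},\dots,\frac{n-3}{n-2}\right)$.
\end{itemize}
\end{thmint}

The proof in \cite{FMS} places a finite index subgroup of $H$ inside the reflection subgroup of a Lorentzian lattice. That the reflection subgroup has infinite index is then drawn from the deep results of Vinberg \cite{Vi} and Nikulin \cite{Ni}, with a computer check for $n<30$. We know of no other proof in the literature. The one below uses only linear algebra, congruences, and the inequality $(a+b)^2\leq2(a^2+b^2)$. It also settles the member $n=5$ of family (ii), which the criterion of \cite{FMS} does not appear to decide (see Remark~\ref{five}).

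Here is the method. Up to sign, both families act on vectors $(t;w_1,\dots,w_N)$, with $N=n\pm1$, and preserve the form $-4t^2+\sum w_j^2$. One generator shifts the $w_j$ cyclically, with a sign in family (ii). The other replaces $t$ by $3t-w_1-w_2$, and modulo $2$ it merely exchanges $w_1$ and $w_2$. So the number of odd $w_j$ is constant on an integral orbit. If this number is six and the norm is $2$, then $w_1$ and $w_2$ are too small to change the sign of $t$, and the orbit stays in a half-space. On the other hand, an integral unipotent isometry moves one such vector along a line on which $t$ takes both signs. No nontrivial power of this isometry can lie in $H$. When $N=4$ there is no room for six odd coordinates, and we work modulo $8$ instead.

We take from \cite{FMS} the idea of regarding the local monodromy at $1$ as a Cartan involution. Our coordinates were suggested by the Gram matrix, with entries $-2,-3,-4$, which is computed there for family (i). Following signs and congruences along an orbit of integral points on a quadric is familiar from Apollonian packings \cite{GLMWY}, and a region free of limit points is the usual source of infinite covolume for packing groups \cite{KN}. No result of these papers is used in the proof.

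\section{The monodromy groups: preliminaries}

\subsection{Levelt's lemma}

We include the standard argument, so as to have it over $\Q$.

\begin{lemma}[\cite{Le}]\label{levelt}
Let $V$ be an $n$-dimensional rational vector space. Suppose that $A,B\in\GL(V)$ have coprime characteristic polynomials and that $A-B$ has rank one. Then in some basis of $V$ both $A$ and $B$ are companion matrices.
\end{lemma}

\begin{proof}
Choose $u\neq0$ satisfying the $n-1$ linear conditions $A^ku\in\ker(A-B)$, $0\leq k\leq n-2$. Then $A^ku=B^ku$ for $0\leq k\leq n-1$. If these $n$ vectors were dependent, they would span a nonzero $A$-invariant subspace of $\ker(A-B)$, and the two characteristic polynomials would have a common factor. So they form a basis, which is the one required.
\end{proof}

\subsection{The quadratic form and the generators}

Let $N\geq4$ be even and let $\e=\pm1$. Write the vectors of $U=\Q^{N+1}$ as $u=(t;w_1,\dots,w_N)$, let $t(u)$ denote the first coordinate, and give $U$ the symmetric bilinear form with
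\[
(u,u)=-4t^2+w_1^2+\dots+w_N^2 .
\]
If $(x,x)\neq0$, let $r_x(u)=u-2\frac{(u,x)}{(x,x)}x$ be the reflection in $x$. Put $v=(1;1,1,0,\dots,0)$, so that $(v,v)=-2$, and put $C=r_v$, so that $Cu=u+(u,v)v$. We shall work with the shift $T$ and the Cartan involution $J=-C$, which are the isometries
\begin{align}
Tu&=(t;\ \e w_N,\ w_1,\dots,w_{N-1}),\label{T}\\
Ju&=(a-t;\ a-w_1,\ a-w_2,\ -w_3,\dots,-w_N),\label{J}
\end{align}
where $a=-(u,v)=4t-w_1-w_2$. Let $\Gamma=\langle T,J\rangle$. Both generators have finite order, so a set which they map into itself is $\Gamma$-invariant.

\begin{lemma}\label{charpoly}
The characteristic polynomials of $T$ and $TC$ on $U$ are
\[
(z-1)(z^N-\e)\quad\text{and}\quad(z+1)^2(z^{N-1}-\e).
\]
\end{lemma}

\begin{proof}
The first is clear. Write $(T^kv,v)=-4+c_k$. Then $(c_1,\dots,c_N)=(1,0,\dots,0,\e,2\e)$ and $c_{k+N}=\e c_k$. Since $TC-T$ is the rank one map $u\mapsto(u,v)Tv$, we have for $|z|>1$
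\begin{align*}
\frac{\det(z-TC)}{\det(z-T)}&=1-\bigl((z-T)^{-1}Tv,v\bigr)=1+\sum_{k\geq1}(4-c_k)z^{-k}\\
&=\frac{z+3}{z-1}-\frac{z^{N-1}+\e z+2\e}{z^N-\e}=\frac{(z+1)^2(z^{N-1}-\e)}{(z-1)(z^N-\e)}.\qedhere
\end{align*}
\end{proof}

For family (i) take $N=n+1$ and $\e=1$, and let $V\subset U$ be the orthogonal complement of
\[
k_+=(1;2,2,\dots,2)\quad\text{and}\quad k_-=(0;1,-1,\dots,1,-1).
\]
For family (ii) take $N=n-1$ and $\e=-1$, and let $V=U$.

\begin{prop}\label{model}
In both cases $V$ is $\Gamma$-invariant and has signature $(n-1,1)$. The group $H(\alpha,\beta)$ is conjugate over $\Q$ to the subgroup of $\Or(V)$ generated by the restrictions of $A=\e T$ and $B=\e TC$.
\end{prop}

\begin{proof}
In case (i) the vectors $k_+$ and $k_-$ have positive norm and are orthogonal to each other and to $v$. Also $Tk_\pm=\pm k_\pm$ and $Ck_\pm=k_\pm$. So $V$ is invariant, contains $v$, and has the stated signature. On restriction to $V$ both polynomials of Lemma~\ref{charpoly} are divided by $z^2-1$, which leaves
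\[
\frac{z^{n+1}-1}{z+1}=P(z)\quad\text{and}\quad\frac{(z+1)(z^n-1)}{z-1}=Q(z).
\]
In case (ii) the first assertion is clear, and by Lemma~\ref{charpoly} the characteristic polynomials of $-T$ and $-TC$ are
\[
(z+1)(z^{n-1}+1)=P(z)\quad\text{and}\quad(z-1)^2(z^{n-2}-1)=Q(z).
\]
In each case $P$ and $Q$ are coprime and $A-B$ has rank one on $V$, so Lemma~\ref{levelt} applies.
\end{proof}

From now on we identify $H$ with this subgroup of $\Or(V)$. Thus $f$ is the form on $V$, and $\Or_f(\Z)$ consists of the isometries of $V$ which lie in $\GL_n(\Z)$ in the basis of Lemma~\ref{levelt}. Every element of $H$ is, up to sign, the restriction of an element of $\Gamma$.

\section{Orbits in a half-space}

\subsection{The case $N\geq6$}

The next lemma is the heart of the proof.

\begin{lemma}\label{six}
Let $N\geq6$ and $x=(1;1,1,1,1,-1,-1,0,\dots,0)$. Then $t(\gamma x)>0$ for all $\gamma\in\Gamma$.
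\end{lemma}

\begin{proof}
Let $S$ be the set of $u\in\Z^{N+1}$ such that $(u,u)=2$, $t>0$, and exactly six of the $w_j$ are odd. It contains $x$ and is preserved by $T$, so it suffices to show that $Ju\in S$ for $u\in S$. By \eqref{J}, modulo $2$ the map $J$ exchanges $w_1$ and $w_2$ and fixes the other $w_j$. Hence the parity condition is preserved. At least four of $w_3,\dots,w_N$ are odd, so
\[
(w_1+w_2)^2\leq2(w_1^2+w_2^2)\leq2(4t^2+2-4)<9t^2 .
\]
Therefore $t(Ju)=3t-w_1-w_2>0$.
\end{proof}

\subsection{The case $N=4$}

Only the member $n=5$ of family (ii) is not covered by Lemma~\ref{six}.

\begin{lemma}\label{four}
Let $N=4$, $\e=-1$ and $x=(2;3,-3,1,1)$. Then $t(\gamma x)>0$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
For $u\in\Z^5$ with $t$ even put $p_j=2t-w_j$, so that $a=p_1+p_2$. By \eqref{T} and \eqref{J}, the effect of $T$ and $J$ on $p=(p_1,p_2,p_3,p_4)$ modulo $8$ is
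\[
T:\ p\mapsto(-p_4,p_1,p_2,p_3),\qquad J:\ p\mapsto(p_2,\ p_1,\ 2a-p_3,\ 2a-p_4).
\]
Let $\Sigma\subset(\Z/8\Z)^4$ consist of the following vectors and their negatives:
\[
\begin{array}{llll}
(3,3,-1,1),&(-1,3,3,-1),&(1,-1,3,3),&(-3,1,-1,3),\\[2pt]
(3,3,-3,3),&(-3,3,3,-3),&(3,-3,3,3),&(-3,3,-3,3).
\end{array}
\]
Each row, together with its negatives, is an orbit of $T$. The linear involution $J$ negates the four listed vectors with $p_1+p_2=0$, and on the other four it acts by
\[
(3,3,-1,1)\leftrightarrow(3,3,-3,3),\qquad(-1,3,3,-1)\leftrightarrow-(-3,1,-1,3).
\]
So both maps preserve $\Sigma$.

Let $S$ be the set of $u\in\Z^5$ such that $(u,u)=4$, $t$ is even and positive, and $p\bmod 8$ lies in $\Sigma$. It contains $x$, for which $p=(1,7,3,3)$, and it is preserved by $T$. Let $u\in S$. All the $w_j$ are odd, so $t(Ju)=3t-w_1-w_2$ is even, and it remains to show that it is positive. As $t\geq2$,
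\[
(w_1+w_2)^2\leq2(w_1^2+w_2^2)\leq2(4t^2+4-2)\leq9t^2 .
\]
If $t(Ju)\leq0$, then equality holds throughout, which forces $t=2$ and $w_1=w_2=3$. But then $p_1=p_2=1$, and no member of $\Sigma$ begins in this way. Hence $Ju\in S$.
\end{proof}

\section{The thin families}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{model} the group $H$ is hyperbolic. Take $x$ from Lemma~\ref{six} or Lemma~\ref{four}, and put
\[
y=(0;0,0,1,0,-1,0,\dots,0)\ \text{ if }N\geq6,\qquad y=(0;1,-1,-1,-1)\ \text{ if }N=4.
\]
In case (i) both $x$ and $y$ are orthogonal to $k_\pm$, so they lie in $V$ in all cases. Moreover
\[
(x,x)=(x,y)=(y,y)\neq0,\qquad t(y)=0 .
\]
Let $g=r_xr_y\in\Or(V)$. Then $gx=r_x(x-2y)=x+2(x-y)$. Also $g$ fixes $x-y$, which is orthogonal to both $x$ and $y$. It follows that
\begin{equation}\label{line}
g^mx=x+2m(x-y),\qquad t(g^mx)=(1+2m)\,t(x)\qquad(m\in\Z).
\end{equation}

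The image of $M=g-1$ lies in the span of $x$ and $x-y$, and $M^2$ kills both of these vectors. So $M^3=0$ and $g^m=1+mM+\binom m2M^2$. Since $M$ is rational, this is integral for suitably divisible $m$. Hence some positive power of $g$ lies in $\Or_f(\Z)$.

Suppose that $H$ has finite index in $\Or_f(\Z)$. Then $g^{-m}\in H$ for some $m\geq1$. Squaring removes the sign, so $g^{-2m}$ is the restriction to $V$ of some $\gamma\in\Gamma$. By \eqref{line},
\[
t(\gamma x)=(1-4m)\,t(x)<0,
\]
which contradicts Lemma~\ref{six} or Lemma~\ref{four}. Thus $H$ is thin.
\end{proof}

\begin{remark}\label{five}
The member $n=5$ of family (ii) is also special for the method of \cite{FMS}. The lattice used there is the span $L$ of the vectors $T^kv$, namely
\[
L=\{(t;w_1,\dots,w_4)\in\Z^5\mid t\equiv w_1+w_3\equiv w_2+w_4\pmod 2\},
\]
and it has determinant $-64$. It contains
\[
(0;1,0,1,0),\quad(0;1,0,-1,0),\quad(0;0,1,0,-1),\quad(-1;-1,-2,0,-1),
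\]
which are simple roots of a copy of $D_4$. It also contains $(6;0,8,0,8)$, which has norm $-16$ and is orthogonal to these roots. Comparing determinants gives $L\cong\langle-16\rangle\oplus D_4$. This lattice is on Nikulin's list, reproduced in \cite[\S3.1]{FMS}, of those for which the reflections in vectors of norm $2$ generate a subgroup of \emph{finite} index in $\Or(L)$. So the criterion, as stated in the arXiv version of \cite{FMS}, is inconclusive for this one group, which \cite{BN} counts among the cases already known. The proof above shows that it is thin, as Theorem~\ref{main} asserts.
\end{remark}

\end{document}
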